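\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Does the $D^-/D^+$ production asymmetry change sign at large $x_F$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large $x_F$ behavior of charm production asymmetries in the
meson cloud model for general vertex functions, keeping the terms required by
charm conservation and $G$ parity. These terms overturn the known prediction of
a positive asymmetry which dies out. With the usual exponential form factor the
asymmetry becomes negative for baryon beams, for any coupling and cut-off, and
it tends to $+1$ for a pion beam. For light cone wave functions we find the
sharp rate of decay beyond which negative values are unavoidable. Independently
of the model, standard analyticity assumptions forbid a positive asymmetry in
$\Sigma^- p$ collisions to vanish faster than every power of $1-x_F$.
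\end{abstract}
\maketitle

Charmed mesons which share a valence quark with the beam are produced at large
Feynman momentum $x_F$ more often than their antiparticles
\cite{pion,wa89,selex}. The asymmetry grows over most of the measured range, but
its behavior near the kinematic limit is not known. With a $\Sigma^-$ beam, WA89
saw a drop in its last $D^-/D^+$ point \cite{wa89}. For $D_s^-/D_s^+$, SELEX
found $0.92\pm0.10$ at $0.5<x_F<0.6$ and $0.50\pm0.43$ in the next bin
\cite{selex}. Neither drop is statistically significant.

A recent fixed target tune of PYTHIA still underestimates the asymmetry at large
$x_F$ \cite{tune}. Its growth is described by intrinsic charm \cite{vb}, heavy
quark recombination \cite{bjm} and the quark gluon string model \cite{qgsm}.
Carvalho, Dur\~aes, Navarra and Nielsen \cite{cdnn} found that in the meson cloud
model (MCM) the asymmetry reaches a maximum and then falls to zero exponentially
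fast, always remaining positive. They showed this for a Gaussian wave function
and for an exponential form factor, and noted that a monopole may behave
differently. The prediction was later extended to proton beams \cite{cgnn}. Both
works assume that the cloud constituent which hits the target yields as many
$D^+$ as $D^-$. They recognize that this is an approximation, and
Ref.~\cite{cdnn} refers on this point to a separate calculation, which we have
not seen. That the baryon of a cloud state tends to be faster than the meson is
well known from studies of the strange and charm sea \cite{st,ma,hlm}. Asymmetric
charm distributions have also been used to compute $D$ production, and the sign
of their effect was found to depend on the input \cite{gms,lsb}.

In this letter we remove the approximation and allow general vertex functions.
We show that, in just those cases where the asymmetry was predicted to die out,
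the omitted terms are larger near $x_F=1$ than the term which was kept. We then
give an argument against an exponentially vanishing asymmetry which does not use
the MCM.

We begin with the $\Sigma^-$ beam and the Fock expansion of Ref.~\cite{cdnn},
\begin{equation}
|\Sigma^-\rangle = Z\,[\,|\Sigma^-_0\rangle+\dots+|\Xi_c^0D^-\rangle\,] .
\end{equation}
In the last state the meson and the baryon have momentum distributions $f_M(y)$
and $f_B(y)=f_M(1-y)$. We work in the high energy limit and write $x=x_F$,
$\ep=1-x$ and $(f\otimes K)(x)=\int_x^1(dy/y)f(y)K(x/y)$. We always take
$x\ge1/2$. The letters $C$ and $C'$ denote positive constants, independent of
$x$, which may change from one formula to the next.

When the $\Xi_c^0$ hits the target, the $D^-$ escapes. This is ``direct''
production. Since charm is conserved, the same collision also releases a $c$
quark, which may end up in a $D^+$. Let $K_B(z)$ be the probability density for
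this to happen with a fraction $z$ of the $\Xi_c^0$ momentum. Similarly, let
$K_M(z)$ be the density for the $\bar c$ of an interacting $D^-$ to emerge in a
$D^-$. Both functions are non-negative and have integrals not larger than one.
The spectra are
\begin{equation}
\frac{d\sigma^{D^-}}{dx}=\Phi_S+\Phi_D+\Phi_M ,\qquad
\frac{d\sigma^{D^+}}{dx}=\Phi_S+\Phi_B ,
\end{equation}
with the direct term and the two ``indirect'' terms given by
\begin{equation}
\Phi_D=\frac{\pi}{x}\,\sigma^{\Xi}f_M(x),\qquad
\Phi_M=\sigma^{D}f_M\otimes K_M ,\qquad
\Phi_B=\sigma^{\Xi}f_B\otimes K_B .
\label{phi}
\end{equation}
Here $\sigma^h$ is the total $hp$ cross section. The term $\Phi_S$ collects the
bare state, the light cloud states and all charm pairs created in the collision.
For the moment we take it to be charge symmetric, as in Ref.~\cite{cdnn}. The
asymmetry is then
\begin{equation}
A(x)=\frac{\Phi_D+\Phi_M-\Phi_B}{2\Phi_S+\Phi_D+\Phi_M+\Phi_B} .
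\label{asym}
\end{equation}
Refs.~\cite{cdnn,cgnn} set $\Phi_M=\Phi_B$ and replace the denominator by a fit.
We shall do neither.

For all the splitting functions used below, $f_M(y)/y$ is non-increasing when
$y\ge1/2$. Therefore
\begin{equation}
(f_M\otimes K_M)(x)=\int_x^1\frac{dz}{z}\,K_M(z)f_M(x/z)
\le\frac{f_M(x)}{x^2}\int_x^1dz\,K_M(z)\le\frac{f_M(x)}{x^2} .
\label{mbound}
\end{equation}
The sign of $A$ is thus controlled by the ratio
\begin{equation}
R(x)=\frac{(f_B\otimes K_B)(x)}{f_M(x)}
=\frac{1}{f_M(x)}\int_0^{\ep}\frac{dv}{1-v}\,f_M(v)\,K_B(z),
\qquad z=\frac{x}{1-v},
\label{R}
\end{equation}
in which $v$ is the momentum fraction of the spectator meson and
$\ep-v\le1-z\le\ep$. Whatever $K_M$ and $\Phi_S$ may be,
Eqs.~(\ref{phi})--(\ref{mbound}) give
\begin{equation}
A>0\quad\text{if}\quad R<\frac{\pi}{x},\qquad\qquad
A<0\quad\text{if}\quad R>R_0\equiv\frac{\pi}{x}+\frac{\sigma^D}{\sigma^\Xi x^2}.
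\label{crit}
\end{equation}

Consider first the light cone approach \cite{ma}. We let the squared wave
function, summed over helicities, be any integrable function of the squared
invariant mass ${\cal M}^2$ of the pair, without a sharp cut-off. Changing the
integration variable from ${\bf k}_\perp^2$ to ${\cal M}^2$, we find
\begin{equation}
f_M(y)=y(1-y)\,W\!\left(\frac{m_D^2}{y}+\frac{m_\Xi^2}{1-y}\right),\qquad
W(s)=\int_s^\infty\frac{d{\cal M}^2}{16\pi^2}\,|\psi|^2 .
\label{flc}
\end{equation}
The function $W$ is positive and non-increasing. Since $m_\Xi>m_D$, its argument
increases for $y\ge1/2$, as needed in (\ref{mbound}). In this approach we assume
that near $z=1$
\begin{equation}
K_B(z)\ge C(1-z)^b
\label{power}
\end{equation}
for some $b\ge0$, which may be arbitrarily large. This holds if the $c$ quark of
the $\Xi_c^0$ can scatter and fragment with the usual power-like distribution
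and fragmentation functions.

Put $s=m_\Xi^2/\ep$ and $\lambda_1=m_\Xi^2/m_D^2$. Fix $\lambda$ with
$1<\lambda<\lambda_1$ and $\theta$ with $\lambda/\lambda_1<\theta<1$, and keep in
(\ref{R}) only the region $\theta\ep\le v\le(1+\theta)\ep/2$. There
$1-z\ge(1-\theta)\ep/2$, and the argument of $W$ is at most
$s/(\theta\lambda_1)+2m_\Xi^2$, which is below $s/\lambda$ for large $s$. The
integral is hence at least $C\ep^{b+2}W(s/\lambda)$. Because
$f_M(x)\le\ep W(s)$, we obtain
\begin{equation}
R\ \ge\ C\,s^{-p}\,\frac{W(s/\lambda)}{W(s)},
\label{master}
\end{equation}
with $p=b+1$. For the Gaussian of Ref.~\cite{cdnn}, $W\propto e^{-s/4\alpha^2}$
and the right hand side diverges. Thus {\it the asymmetry is negative for all
$x_F$ close enough to one, for every width $\alpha$ and every normalization.} The
reason is that a fast $D^-$ needs a slow $\Xi_c^0$, whereas a fast $D^+$ needs
only a slow $D^-$. The latter is lighter and costs less invariant mass.

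Equation (\ref{master}) also tells us how general this is. Suppose that $A\ge0$
on some interval ending at $x=1$. By (\ref{crit}) $R$ is bounded there, so that
$W(s)\ge Cs^{-p}W(s/\lambda)$ for all $s$ above some $s_0$. Applying this at the
points $s_l=\lambda^ls_0$ and adding the logarithms, we get
$-\ln W(s_l)\le\frac12pl^2\ln\lambda+O(l)$. Since $W$ is monotonic, the same
bound holds between these points, with $l=\ln s/\ln\lambda+O(1)$. Letting
$\lambda\to\lambda_1$, we arrive at
\begin{equation}
\omega\equiv\limsup_{s\to\infty}\frac{-\ln W(s)}{\ln^2s}\ \le\
\omega_1\equiv\frac{b+1}{2\ln(m_\Xi^2/m_D^2)} .
\label{omega}
\end{equation}
In other words, {\it every wave function with $\omega>\omega_1$ gives negative
asymmetries arbitrarily close to $x_F=1$.}

The constant $\omega_1$ cannot be lowered. To see this, let $K_B$ be also bounded
above by $C'(1-z)^b$. For $v<\ep$ the argument of $W$ exceeds $s/\lambda_1$, and
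therefore
\begin{equation}
R\le C\ep^{\,b+1}\,\frac{W(s/\lambda_1)}{W(s+2m_D^2)} .
\end{equation}
If $W=\exp(-\omega\ln^2s)$ at large $s$, this is
$O(\ep^{\,b+1-2\omega\ln\lambda_1})$. For every $\omega<\omega_1$ it tends to
zero, and $A$ is positive near $x=1$. The same happens for any power law $W$.

We turn to the Sullivan approach, where assumption (\ref{power}) is not needed.
With $\kappa=g^2/16\pi^2$ and $\delta=m_\Xi-m_\Sigma$, the splitting function of
Refs.~\cite{cdnn,cgnn} is $f_M(y)=\kappa\,y\,G(T(y))$, where
\begin{equation}
G(\tau)=\int_\tau^\infty d\tau'\,
\frac{\tau'+\delta^2}{(\tau'+m_D^2)^2}\,F^2(-\tau'),\qquad
T(y)=\frac{m_\Xi^2\,y}{1-y}-m_\Sigma^2\,y .
\label{G}
\end{equation}
We allow any form factor $F(t)$ for which $G$ is finite and positive. Since $T$
increases, $f_M(y)/y$ is again non-increasing.

The key observation is that the vertex which turns $\Sigma^-$ into $\Xi_c^0D^-$
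also turns $\Xi_c^0$ into $\Sigma^-D^+$. In both cases the baryons are on shell
and the meson has virtuality $t$, so that $g$ and $F$ are the same. The model
therefore predicts direct $D^+$ production in $\Xi_c^0p$ collisions. Other
mechanisms can only add to $K_B$, and the first formula in (\ref{phi}) gives
\begin{equation}
K_B(z)\ \ge\ \pi\kappa\,\frac{\sigma^\Sigma}{\sigma^\Xi}\,G(\tilde T(z)),\qquad
\tilde T(z)=\frac{m_\Sigma^2\,z}{1-z}-m_\Xi^2\,z .
\label{crossed}
\end{equation}
Take any $0<\theta<1$ and keep in (\ref{R}) only $v\le\theta\ep$. There
$f_M(v)\ge Cv$ and $\tilde T(z)\le m_\Sigma^2/[(1-\theta)\ep]$, so that the term
(\ref{crossed}) alone yields
\begin{equation}
(f_B\otimes K_B)(x)\ \ge\ C\ep^2\,
G\!\left(\frac{m_\Sigma^2}{(1-\theta)\ep}\right).
\label{low}
\end{equation}
Now put $s=T(x)=m_\Xi^2/\ep+O(1)$. Taking $\theta$ small, we recover
(\ref{master}) with $G$ in place of $W$, with $p=2$ and with any
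$1<\lambda<m_\Xi^2/m_\Sigma^2$. By the iteration which led to (\ref{omega}), a
non-negative asymmetry near $x=1$ requires
\begin{equation}
\limsup_{\tau\to\infty}\frac{-\ln G(\tau)}{\ln^2\tau}\ \le\
\frac{1}{\ln(m_\Xi^2/m_\Sigma^2)}\simeq0.69 .
\end{equation}

For the form factor $F=\exp[(t-m_D^2)/\Lambda^2]$ we can be explicit. With
$\beta=2/\Lambda^2$ and $\tau\ge0$ we have $G_-\le G\le G_+$, where
\begin{equation}
G_+(\tau)=\frac{e^{-\beta(\tau+m_D^2)}}{\beta(\tau+m_D^2)},\qquad
G_-(\tau)=\frac{\tau+\delta^2}{\tau+m_D^2+1/\beta}\;G_+(\tau).
\label{Gpm}
\end{equation}
Indeed $\delta<m_D$, so that $(\tau'+\delta^2)/(\tau'+m_D^2)$ lies between its
value at $\tau$ and one. The remaining factor $1/(\tau'+m_D^2)$ is bounded above
by its value at $\tau$, and its average with the weight
$\beta e^{-\beta(\tau'-\tau)}$ is bounded below by Jensen's inequality. It
follows that $G(s/\lambda)/G(s)$ grows exponentially and $R\to\infty$. Hence
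{\it with the exponential form factor the asymmetry is negative for all $x_F$
close enough to one, for every $g\neq0$ and every $\Lambda$.} No new vertex or
adjustable function enters this result.

The limit of $A$ can also be read off. Let $F\sim|t|^{-j}$, with $j=\infty$ for
the exponential, and let $K_B\sim(1-z)^b$ and $\Phi_S\sim\ep^n$. Then
$\Phi_D+\Phi_M\sim\ep^{2j}$. Since $f_M(v)\simeq\kappa G(0)v$ at small $v$,
Eq.~(\ref{R}) gives $\Phi_B\sim\ep^{b+2}$ for every form factor. By
(\ref{asym}), {\it $A$ tends to $+1$, $-1$ or $0$ according to whether $2j$,
$b+2$ or $n$ is strictly the smallest of the three exponents.}

The term (\ref{crossed}) is of second order in the cloud, so we must check that
other states and higher orders do not restore the positive sign. Let $h$ run over
any finite set of light and charmed baryons containing $\Sigma^-$ and $\Xi_c^0$,
coupled by transitions $h\to h'M$. Let $\Delta_h$ and $\Delta_M$ be the
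differences between the $D^-$ and $D^+$ spectra in $hp$ and $Mp$ collisions. Let
$d_M$ be the same difference in the decay of $M$, with $d_M=\pm\delta(1-z)$ for
$M=D^\mp$. Applying the model to each baryon, we have
\begin{equation}
\Delta_h=S_h+\sum_{h'}Q_{hh'}\otimes\Delta_{h'},\qquad
S_h=\Delta_h^0+\sum_{h'M}\left[f_M\otimes\Delta_M
+\sigma^{h'}\frac{\pi f_M}{y}\otimes d_M\right].
\label{all}
\end{equation}
Here $\Delta^0_h$ is the bare term, $f_M$ refers to the transition $h\to h'M$,
and $Q_{hh'}(y)=\sum_Mf_M(1-y)$. We assume that:
\begin{itemize}
\item[i)] bare baryons, and mesons of charm $+1$, yield no more $D^-$ than $D^+$;
\item[ii)] the splitting functions are bounded;
\item[iii)] for all other mesons $\Delta_M$ and $d_M$ are integrable over
$z\ge1/2$, and the vertices are polynomials times exponential form factors whose
cut-offs satisfy $m_{h'}/\Lambda_{Mhh'}>m_\Sigma/\Lambda$.
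\end{itemize}
Light mesons may thus have any leading particle effect. For $\Lambda=2.64$ GeV
\cite{cdnn}, condition iii) holds if the cut-offs are below $2$ GeV when $h'$ is
light and below $5$ GeV when it is charmed.

By iii), the mesons which can favor $D^-$ have $f_M(y)\le Ce^{-\nu/(1-y)}$ with a
common $\nu>\beta m_\Sigma^2$. Dropping all the non-positive terms except
(\ref{crossed}), we get
$S_h(x)\le Ce^{-\nu/\ep}-\delta_{h\Xi}\,\pi\kappa\sigma^\Sigma G(\tilde T(x))$.
Iteration of (\ref{all}) gives $\Delta=S+U\otimes S$, with
$U=Q+Q\otimes Q+\dots\,$. The entries of the $l$-th term are bounded by
$C^l\ln^{l-1}(1/y)/(l-1)!$. The series therefore converges, $U$ is bounded for
$y\ge1/2$, and $U\ge Q\ge0$ entry by entry. Using (\ref{low}) and (\ref{Gpm}), we
obtain
\begin{equation}
\Delta_\Sigma(x)\ \le\ Ce^{-\nu/\ep}
-C'\ep^3\exp\left[-\frac{\beta m_\Sigma^2}{(1-\theta)\ep}\right].
\end{equation}
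We choose $\theta$ so small that $\beta m_\Sigma^2<(1-\theta)\nu$. The second
term then dominates as $\ep\to0$, and {\it the negative sign survives any number
of meson emissions from the baryon.}

The pion beam behaves in the opposite way. Refs.~\cite{cdnn,cgnn} keep the state
$|D^{*0}D^-\rangle$. In the Sullivan approach its splitting function is again
$\kappa yG(T(y))$, with $m_\Xi\to m_{D^*}$, $m_\Sigma\to m_\pi$ and the numerator
in (\ref{G}) replaced by $\tau'+(\tau'+m_\pi^2-m_{D^*}^2)^2/4m_{D^*}^2$. However,
the pion is an eigenstate of $G$ parity, which maps this state into
$|D^{*-}D^0\rangle$. Up to isospin breaking, the second state has the same
weight, and its $D^{*-}$ has the distribution $f_M(1-y)$. This vanishes only
linearly at $y=1$, whatever the form factor. The $D^{*-}$ escapes when the $D^0$
interacts, and it decays to $D^-\pi^0$ ($30.7\%$) and to $D^-\gamma$ ($1.6\%$)
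\cite{pdg}. These mesons belong to the inclusive $D^-$ yield.

In the radiative decay the $D^-$ can take all the momentum of its parent, and the
density in $z$ does not vanish at $z=1$. For an unpolarized $D^*$ this density is
flat. For the aligned $D^*$ produced by $D$ exchange, the angular distribution in
the rest frame vanishes only along the beam axis. The point $z=1$ corresponds to
a photon moving along the target axis, which is a different axis whenever
$p_T\ne0$. The radiative decay thus contributes at least $C\ep^2$, and
$d\sigma^{D^-}/dx\ge\Phi_D+C\ep^2$.

The $D^{*0}$, in contrast, lies below the $D^+\pi^-$ threshold. The two cloud
states can give their $c$ quark to a $D^+$ only in the reactions
$D^{*0}p\to D^+X$ and $D^0p\to D^+X$. These require charge exchange, and we
assume that their spectra vanish at $z=1$, however slowly. The first then
contributes $o(\ep^2)$, by the integral in (\ref{R}), and the second contributes
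$o(\Phi_D)$, by (\ref{mbound}). Finally $\Phi_S=o(\ep^2)$ if $n>2$, and the
exponents used in Ref.~\cite{cdnn} are at least $3.5$. The ratio $D^+/D^-$
therefore goes to zero: {\it for a pion beam, in the Sullivan approach, $A\to+1$
for every form factor.} Only with the Gaussian light cone wave function, where
all cloud terms are exponentially small, does the pion asymmetry still vanish.

The baryon arguments used only the ordering of the masses. They apply equally to
$D_s^-/D_s^+$ production, through $\Sigma^-\to\Sigma_c^0D_s^-$, and to the proton
beam of Ref.~\cite{cgnn}, through $p\to\Sigma_c^{++}D^-$.

Two remarks delimit these results. First, the factor $\pi/x$ in (\ref{phi}) is
taken from Ref.~\cite{cdnn}. No statement about $x\to1$ changes if the cloud
terms are multiplied by factors lying between positive constants, such as
absorptive corrections of bounded size. Second, the relation $f_B(y)=f_M(1-y)$ is
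essential. It is automatic on the light cone \cite{hss}, while with a $t$
dependent form factor it is part of the definition of the model
\cite{cdnn,cgnn}. It is therefore useful to have an argument which does not
involve splitting functions.

In the reaction $\Sigma^-p\to DX$ the squared momentum transfer is
$u=\ep m_\Sigma^2-(\ep m_D^2+p_T^2)/x$, which stays finite when $x\to1$. Define,
in the scaling limit,
\begin{equation}
H(u,x)=(u-m_\Xi^2)^2
\left[\frac{d\sigma^{D^-}}{dx\,du}-\frac{d\sigma^{D^+}}{dx\,du}\right].
\end{equation}
The $D^-$ spectrum has a double pole from $\Xi_c^0$ exchange. By the Chew--Low
formula \cite{cl}, its coefficient is a non-zero multiple of $g^2\sigma^\Xi\ep$.
The $D^+$ spectrum has no such pole, which would require a baryon of charm $-1$
and charge $-2$ degenerate with the $\Xi_c^0$. Hence $|H(m_\Xi^2,x)|\ge C\ep$.

We now assume that $H$ is analytic in a fixed bounded domain of the $u$ plane,
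containing $m_\Xi^2$ and a closed interval $I$ of negative $u$, and that
$|H|\le C\ep^{-N}$ there for some $N$. This is the polynomial boundedness
familiar from Regge theory. It has not been proved in QCD. Our use of it follows
the idea of Cerulus and Martin \cite{cm}, who derived lower bounds on elastic
amplitudes from analyticity and an upper bound.

The two constants theorem \cite{ransford} states that an analytic function
bounded by $B$ in a domain, and by $\eta\le B$ on $I$, is bounded by
$\eta^aB^{1-a}$ at any other point of the domain. The number $0<a<1$ is the
harmonic measure of $I$ at that point and depends only on the geometry. With
$\eta=\max_I|H|$ we get $C\ep\le\eta^a\ep^{-N(1-a)}$, that is,
\begin{equation}
\eta\ge C\ep^{\,q},\qquad q=\frac{1+N(1-a)}{a} .
\end{equation}
Cauchy's inequality gives $|\partial H/\partial u|\le C\ep^{-N}$ on $I$. Thus
$|H|\ge\eta/2$ on a subinterval of length $C\eta\ep^N$, and
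$\int_I|H|\,du\ge C\ep^{2q+N}$. The denominator of $A$ is bounded near $x=1$, and
we conclude that {\it if the $D^-$ excess is non-negative at all $p_T$, then
$A\ge C(1-x_F)^{2q+N}$.} The Gaussian and exponential vertices escape this bound
because they contain a factor $\exp[-{\rm const}\,(m_\Xi^2-u)/\ep]$, which is not
polynomially bounded around the pole.

Returning to the MCM, we finally locate the negative region for the parameters of
Ref.~\cite{cdnn}. To illustrate (\ref{power}) we take $K_B\ge P(b+1)(1-z)^b$ with
$P=0.1$ and $b=1$ or $3$. These values are examples and have not been fitted. For
the Gaussian we keep $\ep/(1+\ep)\le v\le\ep$ in (\ref{R}). There the argument of
$W$ is at most $m_D^2(1+1/\ep)+m_\Xi^2/x$, and
\begin{equation}
R\ge\frac{P\,\ep^{2b+2}}{(1+\ep)^{b+2}}
\exp\left\{\frac{1}{4\alpha^2}\left[(m_\Xi^2-m_D^2)
\left(\frac1\ep-\frac1x\right)-m_D^2\right]\right\}.
\label{R1}
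\end{equation}
For the exponential form factor we use $G(T(v))\ge G(T(\ep))$ and find
\begin{equation}
R\ge\frac{P\,\ep^{b+2}}{b+2}\,\frac{G_-(T(\ep))}{x\,G_+(T(x))} .
\label{R2}
\end{equation}
If instead we use only (\ref{crossed}) and keep $v\le2\ep^2$, then, since
$\tilde T$ increases for $z>\delta/m_\Xi$,
\begin{equation}
R\ge2\pi\kappa\,\frac{\sigma^\Sigma}{\sigma^\Xi}\,\ep^4\,
\frac{G_-(T(2\ep^2))\;G_-(\tilde T(z_0))}{x\,G_+(T(x))},\qquad
z_0=\frac{x}{1-2\ep^2}.
\label{R3}
\end{equation}
The coupling follows from the fitted constant
$N_2=\pi\kappa\sigma^\Xi/\sigma_0$ of Ref.~\cite{cdnn}, where
$\sigma_0\ge4\,\mu$b. We take $\sigma^D\le\sigma^\Xi\le\sigma^\Sigma\le40$ mb, so
that $\pi\kappa\sigma^\Sigma/\sigma^\Xi\ge10^{-4}N_2$ and $R_0\le\pi/x+1/x^2$.
The masses of $\Sigma^-$, $\Xi_c^0$, $D^-$, $\Sigma_c^0$ and $D_s^-$ are $1.197$,
$2.470$, $1.870$, $2.454$ and $1.968$ GeV.

Tables 1 and 2 list a point $x_0$ and the ratio, at $x_0$, of the lower bound on
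$R$ to $\pi/x+1/x^2$. This ratio exceeds one, and it increases for $x>x_0$.
Indeed, in its logarithmic derivative with respect to $1/\ep$ the exponentials
contribute more than $1$, while the prefactors subtract less than $0.6$. By
(\ref{crit}), $A<0$ for all $x\ge x_0$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Asymmetry & $\alpha$ (GeV) & Bound & $x_0$ & Ratio\\ \hline\hline
$D^-/D^+$ & $0.77$ & (\ref{R1}), $b=1$ & $0.94$ & $1.5$\\
          &        & (\ref{R1}), $b=3$ & $0.97$ & $7.6$\\ \hline
$D_s^-/D_s^+$ & $0.47$ & (\ref{R1}), $b=1$ & $0.88$ & $1.5$\\
          &        & (\ref{R1}), $b=3$ & $0.93$ & $10$\\ \hline
\end{tabular}

\medskip
Table 1. {\small Region $x_F\ge x_0$ of negative asymmetry: $\Sigma^-$ beam,
Gaussian wave function.}
\end{center}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Asymmetry & $\Lambda$ (GeV) & $N_2$ & Bound & $x_0$ & Ratio\\ \hline\hline
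$D^-/D^+$ & $2.64$ & $2.40$ & (\ref{R2}), $b=1$ & $0.86$ & $1.6$\\
 & & & (\ref{R2}), $b=3$ & $0.91$ & $3.7$\\
 & & & (\ref{R3}) & $0.95$ & $36$\\ \hline
$D_s^-/D_s^+$ & $2.52$ & $5.20$ & (\ref{R2}), $b=1$ & $0.85$ & $1.5$\\
 & & & (\ref{R2}), $b=3$ & $0.90$ & $2.5$\\
 & & & (\ref{R3}) & $0.94$ & $5.8$\\ \hline
\end{tabular}

\medskip
Table 2. {\small The same for the exponential form factor. The rows based on
(\ref{R3}) do not involve $P$ or $b$.}
\end{center}

Any version of the model which reproduces the positive asymmetry measured at
intermediate $x_F$ must then have a zero below $x_0$. The points $x_0$ lie beyond
the $\Sigma^-$ data \cite{wa89,selex}. We have fixed the sign of $A$ there, but
not its size. With the exponential form factor it tends to $-1$ if $b<n-2$,
whereas with the Gaussian, or with (\ref{crossed}) alone, it may be too small to
measure.

For the pion the omitted term is important well before the end point. In
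$D^{*-}\to D^-\pi^0$ the $D^-$ always has $z>0.91$. Neglecting $m_\pi^2$ in the
splitting function, the integrand of $G$ is proportional to
$[(\tau'+m_{D^*}^2)/(\tau'+m_D^2)]^2e^{-\beta\tau'}$, so that
$e^{\beta\tau}G(\tau)$ decreases. Since $T$ is convex, the direct yield above $x$
is at most $\pi\kappa\sigma^{D^*}G(T(x))\,\ep^2/(\beta m_{D^*}^2)$. The yield
from this decay is at least $0.307\,\pi\kappa\sigma^DG(T(v))\,v^2/2$, with
$v=1-x/0.91$. For $\sigma^D=\sigma^{D^*}$ the ratio of the second to the first is
at least
\begin{equation}
0.307\,\frac{\beta m_{D^*}^2v^2}{2\ep^2}\,e^{\beta[T(x)-T(v)]},
\end{equation}
which exceeds $6$ at $x=0.85$ for $\Lambda=2.88$ GeV \cite{cdnn}. This is the
region where the asymmetry was predicted to fall. The pion parameters should
therefore be fitted again, which we have not done.

In conclusion, an asymmetry which stays positive and dies out exponentially is,
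in three of the four cases considered in Ref.~\cite{cdnn}, a consequence of
truncating the MCM. For baryon beams the charmed partner of the leading meson
makes the asymmetry negative, both with the exponential form factor and, under
(\ref{power}), with the Gaussian wave function. For pion beams in the Sullivan
approach, the $G$ parity partner of the usual cloud state drives it to $+1$.
These are statements about the model, and they do not determine the limit in QCD.
There, under the analyticity assumption made above, the $D^-$ excess from a
$\Sigma^-$ beam must either become negative at some $p_T$ or survive at least as
a power of $1-x_F$.

\end{document}
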